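\documentclass[oribibl,orivec]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\title{\texorpdfstring{A Short Proof that Two Primes\\Canonise Graphs and One Does Not}{A Short Proof that Two Primes Canonise Graphs and One Does Not}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two Primes Canonise Graphs and One Does Not}
\institute{}

\spnewtheorem*{namedtheorem}{Theorem}{\bfseries}{\itshape}
\spnewtheorem*{namedlemma}{Lemma}{\bfseries}{\itshape}
\spnewtheorem*{namedcorollary}{Corollary}{\bfseries}{\itshape}
\spnewtheorem*{namedproposition}{Proposition}{\bfseries}{\itshape}

\newcommand{\CF}{\operatorname{cf}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\LL}{\mathcal L}
\begin{document}
\maketitle
\raggedbottom
\begin{abstract}
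For a prime \(r\), the quantifier \(M_r\) asserts that \(r\) does not
divide the number of relations with a given property. Goenka and Thakkar
proved that fixed-point logic with these quantifiers for two distinct
primes defines a canonical copy of every finite simple graph, and that
no single prime is enough. We give a short elementary proof of both
statements. The canonising formula applies one selection rule twice,
once for each prime, and needs no permutation-group algorithm. The lower
bound is an induction on induced subgraphs of one explicit graph. It
needs no expanders, counting types or encoding of structures as graphs.
The same graphs show that \(M_p\) cannot count maximal cliques modulo
another prime.
\end{abstract}

\section{Introduction}

A path on three vertices has six labellings, which produce three
different adjacency matrices. Six vanishes both modulo two and modulo
three. It is, however, an odd number times a number prime to three, and
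this will let us single out one matrix by two rounds of modular counting.
In general, a \emph{canonisation} assigns to each \(n\)-vertex graph a
copy on \(I_n=\{0,\ldots,n-1\}\), with isomorphic graphs receiving the
same copy.

A logic that defines such a copy gains access to the Immerman--Vardi
theorem, by which inflationary fixed-point logic defines every
polynomial-time query on ordered finite structures
\citep{Immerman,Vardi}. \citet{GT} study canonisation by formulas that
count relations. Their logic \(\LL_p\) adds to inflationary fixed-point
logic a quantifier \(M_p\), where \(M_pR\,\varphi\) says that the prime
\(p\) does not divide the number of \(R\) satisfying \(\varphi\). The
logic \(\LL_{p,q}\) has both \(M_p\) and \(M_q\). We give a new proof of
their main result.

\begin{namedtheorem}[Canonisation]\hypertarget{th:main}{}
Let \(p\) and \(q\) be distinct primes. Some \(\LL_{p,q}\) formula
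\(\gamma(i,j)\) defines on \(I_n\) a canonical copy of each finite simple
graph. No formula of \(\LL_p\) has this property.
\end{namedtheorem}

The original lower bound starts from Cai--F\"urer--Immerman (CFI)
structures \citep{CFI} over cubic expanders. It imports
indistinguishability and homogeneity theorems for counting logic
\citep{GGPP}, transports relations along counting types, and then encodes
the structures as graphs. We keep its observation that a count modulo
\(p\) sees only the relations fixed by a \(p\)-group of automorphisms.
In place of the rest, we take CFI graphs over a complete base and regard
all of them as induced subgraphs of one graph \(\Omega\). A relation on
\(\Omega\) can then be read in each of them by restriction. Everything we
need about orbits follows from sending a flow along a star.

The CFI graphs themselves are not new. They are a case of the
construction of \citet[Definition~4]{LPS}, which extends those of
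\citet{Furer} and \citet{Roberson}. Moving the twist away from the
parameters is the idea of \citet{CFI}. \citet{GP} used the symmetries of
prime-field CFI structures to separate rank operators, and our
bookkeeping resembles the support arguments of \citet{DRR}.

For the upper bound, Goenka and Thakkar divide the labellings into
\emph{frames}, which are cosets of a Sylow \(p\)-subgroup of \(S_n\).
They obtain one matrix per frame from the canonical placement algorithm
of \citet{BL}. They then choose among these matrices bit by bit, keeping
a count nonzero modulo \(p\). We borrow both the idea of frames and this
rule of choice. Our point is that the same rule, taken modulo \(q\),
already chooses a matrix inside a frame, so canonical placement can be
dropped. Assuming \(p<q\) also lets plain nested blocks replace the
Sylow subgroup. The only quoted result left in the proof is the
Immerman--Vardi theorem, used for one arithmetic predicate.

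The new lower bound also gives their Boolean separation theorem, with a
familiar formula as the witness.

\begin{namedcorollary}[Boolean separation]\hypertarget{cor:boolean}{}
Let \(\beta(C)\) be the first-order formula saying that the vertex set
\(C\) is a maximal clique. For distinct primes \(p,q\), no \(\LL_p\)
sentence is equivalent to \(M_qC\,\beta(C)\) on finite simple graphs.
\end{namedcorollary}

After fixing the syntax we construct the graphs and prove the lower
bound. The canonising formula comes next. The last section, which the
theorem does not depend on, recovers the additional statement of Goenka
and Thakkar that the copy can be made computable with one modular oracle.

\section{Syntax and unique solutions}\hypertarget{sec:syntax}{}

A graph with \(n\ge1\) vertices is presented with two sorts. The vertex
sort \(V\) carries the adjacency relation \(E\), and the number sort
\(I_n\) carries its usual order. A relation variable has a fixed list of
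argument sorts and ranges over all subsets of their product. Formulas
are built from atoms, including equalities, by Boolean connectives,
existential quantifiers of either sort, the permitted modular
quantifiers, and inflationary fixed points. The fixed point of
\(\psi(T,\bar z)\) is the union of the stages \(T_0=\varnothing\) and
\(T_{h+1}=T_h\cup\{\bar z:\psi(T_h,\bar z)\}\).

Graph isomorphisms, extended by the identity on \(I_n\), preserve the
truth of formulas. A formula \(\gamma(i,j)\) with two free number
variables therefore gives the same matrix on isomorphic graphs. It is a
canonising formula as soon as that matrix is always a copy of the input.

If exactly one relation \(R\) satisfies \(\varphi\), then
\(M_pR\,(\varphi\wedge R(\bar z))\) defines that relation. Fixed points
have such implicit definitions, as in \citet{Kolaitis}.

\begin{namedlemma}[Removing fixed points]\hypertarget{lem:ifp}{}
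Every \(\LL_p\) formula is equivalent to one without fixed points.
\end{namedlemma}
\begin{proof}
Take an innermost fixed point, with body \(\psi(T,\bar z)\) and arity
\(k\). It equals the stage \(T_{n^k}\). Represent the integers \(h<n^k\)
by \(k\)-tuples of numbers in lexicographic order. For a new relation
variable \(W\), let \(W_{<h}(\bar z)\) abbreviate
\(\exists h'<h\;W(h',\bar z)\). The condition
\[
 \forall h\,\forall\bar z\,
 \bigl(W(h,\bar z)\leftrightarrow\psi(W_{<h},\bar z)\bigr)
\]
determines each row of \(W\) from the earlier rows, so it has exactly one
solution. By induction, the union of the first \(h\) rows is \(T_h\).
Conjoining \(\exists h\,W(h,\bar z)\) and applying \(M_pW\) therefore
defines the fixed point. Repeat until none remain.\qed
\end{proof}

\section{Flows on a complete graph}\hypertarget{sec:flow}{}

Fix a prime \(p\) and an integer \(m\ge2\), and call \(1,\ldots,m\)
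\emph{sites}. A \emph{flow} is an \(m\times m\) matrix \(x\) over \(\Fp\)
with \(x_{ss}=0\) and \(x_{ts}=-x_{st}\). Write \(x_s\) for its row at
\(s\) and \(\partial x\in\Fp^m\) for the vector of its row sums. The
entries of \(\partial x\) add up to zero. For a set \(S\) of sites, let
\(A_S\) be the additive group of flows with \(x_s=0\) for all \(s\in S\).
Its order is a power of \(p\).

\begin{namedlemma}[Routing]\hypertarget{lem:route}{}
Let \(\delta\in\Fp^m\) vanish on \(S\), and let \(\ell\notin S\) be a
site. Some \(x\in A_S\) has \((\partial x)_s=\delta_s\) for all
\(s\ne\ell\). If the entries of \(\delta\) add up to zero, then
\(\partial x=\delta\).
\end{namedlemma}
\begin{proof}
Put \(x_{s\ell}=\delta_s=-x_{\ell s}\) for \(s\ne\ell\), and make all
other entries zero.\qed
\end{proof}

We call this \emph{routing \(\delta\) through \(\ell\)}.

The vertices of the simple graph \(\Omega\) are the pairs \((s,a)\) of a
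site \(s\) and a vector \(a\in\Fp^m\) with \(a_s=0\). Join \((s,a)\) to
\((t,b)\) when \(s\ne t\) and \(a_t+b_s=0\). Flows act on \(\Omega\) by
the automorphisms
\[
 (s,a)+x=(s,a+x_s),
\]
and \(A_S\) fixes every vertex whose site is in \(S\). For a \emph{load}
\(\lambda\in\Fp^m\), let \(G_\lambda\) be the subgraph induced by the
vertices \((s,a)\) with \(\sum_ta_t=\lambda_s\). All these graphs have
\(n=mp^{m-2}\) vertices, and adding \(x\) maps \(G_\lambda\)
isomorphically onto \(G_{\lambda+\partial x}\).

A clique of size \(m\) in \(G_\lambda\) has one vertex at each site. It
is thus the same thing as the list of rows of a flow with
\(\partial x=\lambda\). The zero flow gives such a clique in \(G_0\). For
\(\varepsilon=(1,0,\ldots,0)\) there is none in \(G_\varepsilon\), since
the entries of \(\varepsilon\) add up to one. Hence
\[
 G_0\not\cong G_\varepsilon .
\]
For instance, when \(p=2\) and \(m=3\), the graph \(G_0\) consists of two
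triangles and \(G_\varepsilon\) is a hexagon.

\section{Indistinguishability at one prime}\hypertarget{sec:lower}{}

An \emph{assignment} \(\alpha\) gives the individual and relation
variables values over \(\Omega\) and \(I_n\). If the values of its vertex
variables lie in \(G_\lambda\), we read \(G_\lambda\models\varphi[\alpha]\)
with every relation restricted to \(G_\lambda\). Flows act on tuples,
relations and assignments, leaving numbers fixed. Invariance under
isomorphism says that
\begin{equation}\label{eq:move}
 G_\lambda\models\varphi[\alpha]
 \quad\Longleftrightarrow\quad
 G_{\lambda+\partial x}\models\varphi[\alpha+x].
\end{equation}
For a formula without fixed points, define the weight \(w(\varphi)\) by
counting one for each vertex quantifier and \(k\) for each modular
quantifier over a \(k\)-ary relation.

\begin{namedlemma}[Changing the load]\hypertarget{lem:load}{}
Let \(\varphi\in\LL_p\) have no fixed points, and let \(S\) be a set of
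sites with \(|S|+w(\varphi)<m\). Let the loads \(\lambda,\mu\) agree on
\(S\). If \(\alpha\) is fixed by \(A_S\) and the values of its vertex
variables lie in both \(G_\lambda\) and \(G_\mu\), then
\[
 G_\lambda\models\varphi[\alpha]
 \quad\Longleftrightarrow\quad G_\mu\models\varphi[\alpha].
\]
\end{namedlemma}
\begin{proof}
We use induction on \(\varphi\), for all \(S,\lambda,\mu,\alpha\) at once.
An atom has the same value in either graph as in \(\Omega\). Connectives
and number quantifiers are immediate.

\emph{A vertex quantifier.} Let \(\varphi=\exists v\,\psi\) hold in
\(G_\lambda\), with witness \(u\). Let \(T\) consist of \(S\) and the
site of \(u\), and take a site \(\ell\notin T\). Routing \(\lambda-\mu\)
through \(\ell\) gives \(x\in A_S\) such that \(\nu=\mu+\partial x\)
agrees with \(\lambda\) on \(T\). Then \(u\) lies in \(G_\nu\). So do the
vertex values of \(\alpha\), because they lie in \(G_\mu\) and are fixed
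by \(x\). The group \(A_T\) fixes both \(\alpha\) and \(u\), so the
induction hypothesis for \(T\) gives \(G_\nu\models\psi[\alpha,u]\). Thus
\(G_\nu\models\varphi[\alpha]\). As \(\alpha+x=\alpha\), equivalence
\eqref{eq:move} yields \(G_\mu\models\varphi[\alpha]\). The converse is
symmetric.

\emph{A modular quantifier.} Let \(\varphi=M_pR\,\psi\). Write
\(D_\lambda\) for the set of argument tuples of \(R\) over \(G_\lambda\)
and \(I_n\), and likewise \(D_\mu\). Both sets are preserved by the
\(p\)-group
\[
 \Gamma=\{x\in A_S:\partial x=0\}.
\]
We claim that the \(A_S\)-orbit of any \(\bar u\in D_\lambda\) meets
\(D_\mu\), and that it meets \(D_\lambda\) in a single \(\Gamma\)-orbit.
Let \(T\) consist of \(S\) and the sites occurring in \(\bar u\). The
weight bound leaves a site \(\ell\notin T\). Routing \(\mu-\lambda\)
through \(\ell\) gives a flow in \(A_S\) that carries \(\bar u\) into
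\(D_\mu\). Next suppose that \(x\in A_S\) and
\(\bar u+x\in D_\lambda\). Then \(\partial x\) vanishes on \(T\), so
routing it through \(\ell\) gives \(y\in A_T\) with
\(\partial y=\partial x\). Since \(y\) fixes \(\bar u\), we have
\(\bar u+x=\bar u+(x-y)\) with \(x-y\in\Gamma\). This proves the claim,
which also holds with \(\lambda\) and \(\mu\) exchanged.

The same \(A_S\)-orbits therefore meet \(D_\lambda\) and \(D_\mu\). Let
\(\mathcal U\) be the family of all unions of these orbits. By the claim,
\(U\mapsto U\cap D_\lambda\) is a bijection from \(\mathcal U\) to the
\(\Gamma\)-invariant subsets of \(D_\lambda\). By \eqref{eq:move}, the
group \(\Gamma\) permutes the relations satisfying \(\psi\) in
\(G_\lambda\). Those that are not invariant fall into orbits of size
divisible by \(p\), so
\[
 \bigl|\{R\subseteq D_\lambda:G_\lambda\models\psi[\alpha,R]\}\bigr|
 \equiv
 \bigl|\{U\in\mathcal U:G_\lambda\models\psi[\alpha,U]\}\bigr|
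 \pmod p .
\]
The same congruence holds for \(\mu\). Each \(U\) is fixed by \(A_S\), so
the two right-hand sides are equal by the induction hypothesis.\qed
\end{proof}

\begin{proof}[One-prime lower bound]
Given \(\gamma(i,j)\in\LL_p\), \hyperlink{lem:ifp}{remove its fixed
points} and take \(m\ge w(\gamma)+2\). Every flow fixes an assignment of
numbers to \(i\) and \(j\). By \hyperlink{lem:load}{the last lemma} with
\(S=\varnothing\), the formula defines the same matrix on \(G_0\) and
\(G_\varepsilon\). These graphs are not isomorphic, so on at least one of
them the output is not a copy of the input.\qed
\end{proof}

\begin{proof}[Boolean separation]
Suppose a clique of \(G_\lambda\) misses a site \(\ell\). Complete its
vectors to a flow \(x\), and add the flow obtained by routing
\(\lambda-\partial x\) through \(\ell\). This keeps the given rows and
extends the clique to every site other than \(\ell\), and to \(\ell\) as
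well if \(\lambda=0\). The maximal cliques of \(G_0\) thus correspond to
the flows in \(\ker\partial\), whose number \(c\) is a power of \(p\).
The maximal cliques of \(G_\varepsilon\) are the cliques missing exactly
one site. Since \(m-1\) rows determine a flow, those missing \(\ell\)
correspond to the flows with \(\partial x\) equal to \(\varepsilon\) away
from \(\ell\). These flows form one coset of \(\ker\partial\), so
\(G_\varepsilon\) has \(mc\) maximal cliques.

When \(q\) divides \(m\), the sentence \(M_qC\,\beta(C)\) therefore holds
in \(G_0\) and fails in \(G_\varepsilon\). As in the preceding proof, any
given \(\LL_p\) sentence agrees on these graphs once \(m\) is large.\qed
\end{proof}

\section{Selecting a matrix with two primes}\hypertarget{sec:upper}{}

The logic \(\LL_{p,q}\) is symmetric in its primes, so we may assume
\(p<q\).

\subsection{The selection rule}

Let \(\varphi(R)\) and \(\chi(R,i,j)\) be \(\LL_{p,q}\) formulas,
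possibly with further individual or relation parameters. The first
specifies a family of relations. The second attaches a Boolean matrix on
\(I_n\) to each of them.

\begin{namedlemma}[Selection]\hypertarget{lem:select}{}
For \(r\in\{p,q\}\) there is an \(\LL_{p,q}\) formula
\(\Sel_rR\,[\varphi,\chi]\), whose free variables are \(i,j\) and the
parameters, with the following property. Whenever \(M_rR\,\varphi\)
holds, it defines the matrix attached to some member of the family.
\end{namedlemma}
\begin{proof}
Let \(d,e\) range over the positions in \(I_n^2\), ordered
lexicographically. Let \(\rho(Y)\) be the formula
\[
 \forall e\,\Bigl(Y(e)\leftrightarrow
 M_rR\,\bigl(\varphi(R)\wedge\chi(R,e)\wedge
 \forall d<e\,(\chi(R,d)\leftrightarrow Y(d))\bigr)\Bigr).
\]
It determines each bit of \(Y\) from the earlier bits, so it has exactly
one solution. We take \(\Sel_rR\,[\varphi,\chi]\) to be
\(M_rY\,(\rho(Y)\wedge Y(i,j))\), which defines that solution.

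Now visit the positions in order, discarding each member of the family
when its matrix first differs from \(Y\). Initially the number of members
is nonzero modulo \(r\). Suppose that \(c\not\equiv0\) members remain
before \(e\), of which \(c_1\) have a one at \(e\). If
\(c_1\not\equiv0\), then \(Y(e)\) holds and \(c_1\) members remain.
Otherwise \(Y(e)\) fails and \(c-c_1\equiv c\) remain. The count never
vanishes, so some member is left at the end, and its matrix is
\(Y\).\qed
\end{proof}

\subsection{Nested blocks and the canonising formula}

For \(h\ge1\), a \emph{block of level \(h\)} is an interval
\([bp^h,(b+1)p^h)\), with \(b\) an integer, that lies wholly in \(I_n\).
Let \(B(h,i,j)\) say that \(i\) and \(j\) belong to a common block of
level \(h\). This relation on \(I_n\) is computable in polynomial time,
so a fixed-point formula defines it. Let \(K_n\) be the group of
permutations of \(I_n\) that map blocks onto blocks. Equivalently, they
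preserve \(B(h,\cdot,\cdot)\) for every \(h\).

\begin{namedlemma}[The block group]\hypertarget{lem:blocks}{}
The order \(|K_n|\) is prime to \(q\), and the index \(n!/|K_n|\) is
prime to \(p\).
\end{namedlemma}
\begin{proof}
The group \(K_0\) is trivial. For \(n\ge1\) write \(n=pk+a\) with
\(0\le a<p\). There are \(k\) blocks of level one, and contracting them
turns the higher blocks into the blocks of \(I_k\). An element of \(K_n\)
is therefore given by an element of \(K_k\), a bijection from each
level-one block to its image, and a permutation of the \(a\) remaining
points, all chosen freely. Hence
\[
 |K_n|=|K_k|\,(p!)^k\,a!\,.
\]
By induction, no prime larger than \(p\) divides \(|K_n|\). Writing
\(v_p\) for the exponent of \(p\), we also get
\(v_p(|K_n|)=k+v_p(|K_k|)\). As \(v_p(n!)=k+v_p(k!)\), induction gives
\(v_p(|K_n|)=v_p(n!)\).\qed
\end{proof}

\begin{proof}[Two-prime construction]
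The \emph{frame} of a bijection \(f:V\to I_n\) is the relation
\[
 H_f=\{(h,u,v):B(h,f(u),f(v))\}.
\]
We have \(H_f=H_g\) if and only if \(gf^{-1}\in K_n\). By
\hyperlink{lem:blocks}{the block lemma}, the number of bijections with a
given frame is prime to \(q\), and the number of frames is prime to
\(p\).

Let \(\theta(H,f)\) say that the relation \(f\subseteq V\times I_n\) is a
bijection with frame \(H\). This is first-order in \(B\). The copy of the
input under \(f\) is defined by
\[
 \chi(f,i,j)\;=\;\exists u\,\exists v\,
 \bigl(E(u,v)\wedge f(u,i)\wedge f(v,j)\bigr).
\]
Now put
\begin{equation}\label{eq:gamma}
 \gamma\;=\;\Sel_pH\,\bigl[\,M_qf\,\theta,\;\Sel_qf\,[\theta,\chi]\,\bigr].
\end{equation}
The formula \(M_qf\,\theta\) holds exactly when \(H\) is a frame, since
it counts \(|K_n|\) bijections for a frame and none otherwise. By
\hyperlink{lem:select}{the selection lemma}, the inner selection attaches
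a copy of the input to every frame. The number of frames is nonzero
modulo \(p\), so the outer selection returns one of those copies. Thus
\(\gamma\) is a canonising formula, which completes the proof of
\hyperlink{th:main}{the theorem}.\qed
\end{proof}

Return to the path on three vertices, with \(p=2\) and \(q=3\). The only
block is \(\{0,1\}\), so a frame is an unordered pair of vertices. If the
pair is an edge, its two labellings put the middle vertex at \(0\) or at
\(1\), and the inner selection takes \(0\). If the pair consists of the
two ends, both labellings put the middle vertex at \(2\). Exactly two of
the three frames now have a one at position \((0,1)\). The outer
selection discards them and returns the path with middle vertex \(2\).

\section{Computing a copy with one oracle}\hypertarget{sec:oracle}{}

\citet{GT} also show that their matrix can be computed with a single
modular oracle. We do not claim this for the matrix of \eqref{eq:gamma},
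but changing \(\chi\) achieves it for either prime. Recall that
\(\mathrm{Mod}_r\mathrm P\) consists of the problems asking whether a
nondeterministic polynomial-time machine has a number of accepting paths
that is nonzero modulo \(r\).

In this section alone we use two algorithms for a permutation group \(K\)
given by generators. First, the lexicographically least element of a
coset \(Kg\) can be found in polynomial time from a chain of point
stabilisers \citep{FHL}. Second, if the composition factors of \(K\) have
bounded order, a polynomial-time function \(\CF\) sends each string to a
member of its \(K\)-orbit and is constant on that orbit
\citep[Section~3]{BL}.

\begin{namedproposition}[One oracle]
For each \(r\in\{p,q\}\) there is a canonising \(\LL_{p,q}\) formula
whose matrix can be computed from a labelled input in deterministic
polynomial time with a \(\mathrm{Mod}_r\mathrm P\) oracle.
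\end{namedproposition}
\begin{proof}
Let \(K\le S_n\) be the block group formed with \(r\) in place of \(p\),
acting on matrix positions. The recursion in
\hyperlink{lem:blocks}{the block lemma} supplies generators. It also
shows that the index of \(K\) is prime to \(r\) and that its composition
factors have order at most \(r!\).

For a graph \(X\) on \(I_n\), consider the family of permutations \(g\)
that are least in \(Kg\), and attach the matrix \(\CF(gX)\) to \(g\). The
family and the matrices are definable by the Immerman--Vardi theorem.
Selection modulo \(r\) therefore defines a copy \(F(X)\) of \(X\). Each
of its \(n^2\) bits is obtained from the earlier bits by one
\(\mathrm{Mod}_r\mathrm P\) query.

The selected matrix depends only on the multiset of the matrices
\(\CF(gX)\), one for each coset. Relabelling \(X\) by \(\pi\) leaves this
multiset unchanged, because \(Kg\mapsto Kg\pi\) permutes the cosets. So
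\(F\) takes the same value on all copies of the input. In
\eqref{eq:gamma}, replace \(\chi\) by the formula applying \(F\) to the
matrix of \(\chi\). Every bijection now carries that common value, and
both selections return it.\qed
\end{proof}

\end{document}
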